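\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{microtype}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On large subsets of $(\Z/9\Z)^n$ with no four-term arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the polynomial method of Croot--Lev--Pach and Ellenberg--Gijswijt to show that a subset of $(\Z/9\Z)^n$ with no four-term arithmetic progression has size $o(8.997^n)$. Exponential savings for four-term progressions in $(\Z/m\Z)^n$ were previously known only for $m$ divisible by $4$ or $6$, and so for no odd $m$. More generally, if $m=2^a3^b$, then a set of density $\alpha$ in a finite abelian group of exponent $m$ contains a proportion at least $\alpha^{C(m)}$ of all four-term progressions. For every modulus not divisible by $4$, $6$ or $9$, the question of exponential savings is equivalent to the same question over prime fields, which remains open.
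\end{abstract}

\maketitle

Let $r_k(G)$ be the largest size of a subset of a finite abelian group $G$ containing no arithmetic progression of $k$ distinct terms. For a fixed modulus $m$, call $r_k((\Z/m\Z)^n)$ {\em exponentially small} if it is $O(c^n)$ for some $c<m$. For $k=3$ this was proved by Croot, Lev and Pach~\cite{CLP} when $m=4$ and by Ellenberg and Gijswijt~\cite{EG} when $m$ is an odd prime. The property passes from a modulus to its multiples, so it holds for all $m\geq 3$.

Much less is known for $k=4$. For a prime $p\geq 5$, Green and Tao~\cite{GT} proved that $r_4(\F_p^n)=O(p^n/n^{c})$ with $c>0$, and no exponential saving is known. Composite moduli were studied by Elsholtz and Pach~\cite{EP}. Pach and Palincza~\cite{PP} showed that $r_6((\Z/6\Z)^n)$, and hence $r_4((\Z/6\Z)^n)$, is exponentially small. Very recently an exponential saving for $r_4((\Z/4\Z)^n)$ was obtained in~\cite{Z4}, using a notion of rank for tensors of order four; that paper is the closest to ours. Among the moduli $m\geq4$ with no prime factor greater than $3$, these results leave open exactly the powers of $3$. As far as we know, no exponential saving has been proved for any odd modulus.

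Here we settle the missing case by proving that $r_4((\Z/9\Z)^n)=o(8.997^n)$. (The preimage of a cap in $\F_3^n$ has no four-term progression, so by~\cite{edel} the base cannot be lowered below $6.6$.) We also obtain a polynomial lower bound for the number of four-term progressions in a dense subset of any finite abelian group of fixed exponent $2^a3^b$. Apart from the values of the constants, this contains the four-term results of \cite{PP} and \cite{Z4}.

As in \cite{CLP} and \cite{EG}, we split a polynomial according to degree in order to bound the rank of a matrix, and a progression-free set forces that matrix to be diagonal. For four-term progressions the usual degree count just fails: there are two equations in four variables, so the average degree in each variable is exactly half the maximum. Barriers of this kind are studied by Karingula and Lovett~\cite{KL}. What rescues the argument modulo $9$ is that the first and last terms differ by $3d$, and multiplication by $3$ lowers degrees. Because of this, the part of the polynomial that survives the degree count is a short sum of products, each of a function of the outer terms and a function of the inner terms.

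\begin{rem}
The argument needs two terms of the progression to be congruent modulo $p$, and it gives nothing for $\F_p^n$ with $p\geq5$. Corollary~\ref{co:moduli} shows that this is the only case of the four-term problem that is left.
\end{rem}

We first fix notation. Let $p$ be a prime, let $q=p^j$ with $j\geq 1$, let $G=(\Z/q\Z)^n$, and let $K$ be an algebraic closure of $\F_p$. For $a\in\N^n$, where $\N$ includes $0$, write $|a|=\sum a_i$ and $\binom{x}{a}=\prod_i\binom{x_i}{a_i}$. Since $(1+X)^q=1+X^q$ in $K[[X]]$, the expression $\binom xa$ defines a function $G\to K$ whenever all $a_i<q$. Following \cite{BCC}, we use these functions as monomials. For real $D$, let $N_D$ be the number of monomials with $|a|\leq D$, and let $V_D$ be the space of functions $f:G\to K$ such that $\sum_{x}f(x)\binom xa=0$ for all of these monomials.

Let $c_1,c_2,c_3,c_4$ be integers. We call them {\em admissible at $p$} if some two of them are congruent modulo $p$, but no three are. Thus $0,1,2,3$ are admissible at $2$ and at $3$. Until Theorem~\ref{th:count} we fix an admissible quadruple, numbered so that $c_1\equiv c_2 \pmod p$. Then $c_3-c_1$ and $c_4-c_2$ are prime to $p$. A {\em configuration} is a quadruple $(x+c_1d,\ldots,x+c_4d)$ with $x,d\in G$. It determines $x$ and $d$, and we call it {\em primitive} if $d\notin pG$. For functions $f_i:G\to K$ put
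\[
T(f_1,f_2,f_3,f_4)=\sum_{x,d\in G}\ \prod_{i=1}^4 f_i(x+c_id).
\]
Finally, for real $t\geq0$ let $R_t$ be the number of pairs $(a,b)\in\N^n\times\N^n$ with
\begin{equation}\label{eq:R}
|a|\leq \frac{4t}{p-1},\qquad |b|\leq \frac{2(p+1)t}{p-1}.
\end{equation}

\begin{prop}\label{pr:rank}
Let $t\geq0$ and $D=(q-1)n/2-t$. Let $W$ be a finite set, and let $f_1^u,f_2^u,f_3^u,f_4^u\in V_D$ for each $u\in W$. Then the $W\times W$ matrix whose $u,v$ entry is $T(f_1^u,f_2^u,f_3^v,f_4^v)$ has rank at most $R_t$.
\end{prop}

\begin{proof}
We use the degree splitting of \cite{CLP,EG} in the following form. Let $P(x,y)$ be a rational polynomial of degree at most $2D$ taking integer values on $\Z^n\times\Z^n$. It is an integer combination of products $\binom xa\binom yb$ with $|a|+|b|\leq 2D$, and in each of them $|a|\leq D$ or $|b|\leq D$. Let $x$ and $y$ run over the representatives $\{0,\ldots,q-1\}^n$ of $G$, on which any product with some $a_i\geq q$ or $b_i\geq q$ vanishes. We obtain
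\begin{equation}\label{eq:split}
\sum_{x,y}P(x,y)f(x)f'(y)=0\qquad\text{for all } f,f'\in V_D.
\end{equation}

Choose an integer $\gamma$ with $\gamma(c_3-c_1)\equiv1\pmod q$, and define integers $e,e'$ by $pe=\gamma(c_2-c_1)$ and $e'=\gamma(c_4-c_1)$. Then $(x_1,x_2,x_3,x_4)\in G^4$ is a configuration if and only if
\[
x_2-x_1=pe(x_3-x_1)\qquad\text{and}\qquad x_4-x_1=e'(x_3-x_1).
\]
Write these equations as $L+pM=0$ and $L'+M'=0$, where
\[
L=x_2+(pe-1)x_1,\qquad L'=(e'-1)x_1,\qquad M=-ex_3,\qquad M'=x_4-e'x_3.
\]

Let $\one=(1,\ldots,1)$. The indicator function of $0\in G$ is $z\mapsto\binom{z-\one}{(q-1)\one}$. We apply it to $L+pM$ and to $L'+M'$, and expand by Vandermonde's identity. Since $(1+X)^{pw}=(1+X^p)^w$ in $K[[X]]$ for every integer $w$, the factor $\binom{pM}{a'}$ equals $\binom Ma$ if $a'=pa$, and is zero if $a'$ is not of that form. So the indicator function of the set of configurations is
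\[
\sum_{a,b}g_{ab}(x_1,x_2)\,h_{ab}(x_3,x_4),
\]
where $a$ runs over $\{0,\ldots,q/p-1\}^n$, $b$ runs over $\{0,\ldots,q-1\}^n$, and
\[
g_{ab}=\binom{L-\one}{(q-1)\one-pa}\binom{L'}{b},\qquad
h_{ab}=\binom{M}{a}\binom{M'-\one}{(q-1)\one-b}.
\]
The $u,v$ entry of our matrix is therefore
\begin{equation}\label{eq:sum}
\sum_{a,b}\Bigl(\sum_{x_1,x_2}g_{ab}(x_1,x_2)f_1^u(x_1)f_2^u(x_2)\Bigr)
\Bigl(\sum_{x_3,x_4}h_{ab}(x_3,x_4)f_3^v(x_3)f_4^v(x_4)\Bigr),
\end{equation}
and each pair $(a,b)$ contributes a matrix of rank at most one.

Both $g_{ab}$ and $h_{ab}$ are integer-valued polynomials, with
\[
\deg g_{ab}\leq (q-1)n-p|a|+|b|,\qquad \deg h_{ab}\leq (q-1)n+|a|-|b|.
\]
By \eqref{eq:split}, the pair $(a,b)$ contributes zero to \eqref{eq:sum} unless both bounds exceed $2D$, that is, unless
\[
p|a|-|b|<2t\qquad\text{and}\qquad |b|-|a|<2t.
\]
Adding these gives $(p-1)|a|<4t$, and then the second gives $|b|<2(p+1)t/(p-1)$. So every pair that contributes satisfies \eqref{eq:R}.
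\end{proof}

For $B\subseteq G$, let $K^B$ be the space of functions supported in $B$. Let $\rho(B)$ be the least value of $\sum_{i}\codim U_i$ over subspaces $U_1,\ldots,U_4$ of $K^B$ such that $T$ vanishes on $U_1\times\cdots\times U_4$. This is the slice rank of the restriction of $T$ to $B$, in the dual form given by Sawin and Tao~\cite{ST}; we need only the definition.

\begin{prop}\label{pr:rho}
If a nonempty set $B\subseteq G$ contains $\sigma$ configurations, then $\sigma/|B|\leq\rho(B)\leq|B|$.
\end{prop}

\begin{proof}
For the upper bound take $U_1=0$ and $U_2=U_3=U_4=K^B$. For the lower bound, consider the bilinear form on $K^{B\times B}$ given by
\[
(F,F')\longmapsto\sum F(x_1,x_3)F'(x_2,x_4),
\]
the sum being over the configurations in $B$. A configuration is determined by $(x_1,x_3)$, and also by $(x_2,x_4)$, so this form has rank $\sigma$. If $T$ vanishes on $U_1\times\cdots\times U_4$, the form vanishes on $(U_1\otimes U_3)\times(U_2\otimes U_4)$. Its rank is then at most the sum of the codimensions of these two spaces, which is at most $|B|\sum_i\codim U_i$.
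\end{proof}

\begin{rem}
Taking $B=G$ shows that $T$ has slice rank $q^n$, the largest possible value. The proof of Proposition~\ref{pr:rank} shows that its partition rank, in the sense of Naslund~\cite{naslund}, is nevertheless at most $4N_D+R_t$. This does not yet bound progression-free sets, because such a set may contain many configurations that are not primitive. The next theorem deals with them.
\end{rem}

\begin{thm}\label{th:main}
Let $A\subseteq G$ contain no primitive configuration, and write $A_u=A\cap u$ for each coset $u$ of $pG$. Let $t\geq0$ and $D=(q-1)n/2-t$. Then
\[
\sum_{u\in G/pG}\rho(A_u)\leq 16N_D+(q/p)^nR_t.
\]
\end{thm}

\begin{proof}
For $x\in G$, let $\nu(x)\in K^{N_D}$ list the values at $x$ of the monomials with $|a|\leq D$. Thus $f\in V_D$ if and only if $\sum_xf(x)\nu(x)=0$. For a set $Y$ of cosets, let $A_Y=\bigcup_{u\in Y}A_u$, and let $E(Y)$ be the span of the vectors $\nu(x)$ with $x\in A_Y$.

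We build disjoint sets of cosets $W_1,W_2,W_3,W_4$, one after another. The set $W_i$ starts empty. As long as there is a coset $u$, not yet used, whose addition to $W_i$ would increase $\dim E(W_i)$ by at least $\rho(A_u)/4$, we add it. Since $\dim E(W_i)\leq N_D$, we have
\begin{equation}\label{eq:greedy}
\sum_{u\in W_i}\rho(A_u)\leq4N_D\qquad(i=1,2,3,4).
\end{equation}
Let $W$ be the set of cosets that are never used.

Fix $u\in W$, and let $U_i$ be the space of $f\in K^{A_u}$ with $\sum_xf(x)\nu(x)\in E(W_i)$. Its codimension in $K^{A_u}$ is $\dim E(W_i\cup\{u\})-\dim E(W_i)$, which is less than $\rho(A_u)/4$. The four codimensions sum to less than $\rho(A_u)$, so there are $\phi_i^u\in U_i$ with
\[
T(\phi_1^u,\phi_2^u,\phi_3^u,\phi_4^u)\neq0.
\]
By the definition of $U_i$, we can add to $\phi^u_i$ a function supported in $A_{W_i}$ to obtain a function $f_i^u\in V_D$.

Now let $u,v\in W$, and consider a configuration that contributes to $T(f_1^u,f_2^u,f_3^v,f_4^v)$. It lies in $A$, so it is not primitive, and its four points lie in a single coset. That coset belongs to both $W_1\cup\{u\}$ and $W_2\cup\{u\}$, so it is $u$. It also belongs to both $W_3\cup\{v\}$ and $W_4\cup\{v\}$, so it is $v$. Hence the matrix of Proposition~\ref{pr:rank} is diagonal, and its diagonal entries are the nonzero numbers $T(\phi_1^u,\ldots,\phi_4^u)$. It follows that $|W|\leq R_t$. Since $\rho(A_u)\leq|A_u|\leq(q/p)^n$, the cosets in $W$ contribute at most $(q/p)^nR_t$ to the sum in the theorem, and \eqref{eq:greedy} accounts for the others.
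\end{proof}

To apply the theorem we take $t=\tau n$ for a small constant $\tau>0$. The ratio $N_D/q^n$ is the probability that a sum of $n$ independent uniform elements of $\{0,\ldots,q-1\}$ falls at least $\tau n$ below its mean. Hoeffding's inequality gives
\begin{equation}\label{eq:N}
N_D\leq q^n\exp\bigl(-2\tau^2n/(q-1)^2\bigr).
\end{equation}
For $s>0$, the number of $a\in\N^n$ with $|a|\leq sn$ is at most $(1-z)^{-n}z^{-sn}$ for every $z\in(0,1)$. At $z=s/(1+s)$ this equals $e^{nH(s)}$, where $H(s)=(1+s)\log(1+s)-s\log s$. Therefore
\begin{equation}\label{eq:Rbound}
\frac1n\log R_{\tau n}\leq H\Bigl(\frac{4\tau}{p-1}\Bigr)+H\Bigl(\frac{2(p+1)\tau}{p-1}\Bigr).
\end{equation}
The right side is less than $\log p$ when $\tau$ is small. Fixing such a $\tau$, we get an $\epsilon=\epsilon(q)>0$ with
\begin{equation}\label{eq:saving}
16N_D+(q/p)^nR_{\tau n}\leq17e^{-\epsilon n}q^n\qquad\text{for all }n.
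\end{equation}

For a subset $A$ of any finite abelian group $\Gamma$, let $\Lambda(A)$ be the proportion of pairs $(x,d)\in\Gamma^2$ such that all four points $x+c_id$ lie in $A$.

\begin{thm}\label{th:count}
Let $m$ be a positive integer, and let $c_1,c_2,c_3,c_4$ be admissible at every prime dividing $m$. There is a constant $C\geq1$, depending only on $m$, with the following property. If $\Gamma$ is a finite abelian group of exponent dividing $m$ and $A\subseteq\Gamma$ has density $\alpha$, then $\Lambda(A)\geq\alpha^C$.

In particular, this holds for four-term arithmetic progressions whenever $m=2^a3^b$.
\end{thm}

\begin{proof}
Suppose first that $m=q=p^j$, and use induction on $j$. The case $j=0$ is trivial. Let $j\geq1$, and let $C'$ be the constant for $q/p$.

Suppose that $A\subseteq G=(\Z/q\Z)^n$ has density $\alpha$ and contains no primitive configuration. Let $\alpha_u$ be the density of $A_u$ in the coset $u$. Configurations are preserved by translation, so the inductive hypothesis for $pG$ gives at least $\alpha_u^{C'}|pG|^2$ configurations in $A_u$. By Proposition~\ref{pr:rho}, $\rho(A_u)\geq\alpha_u^{C'}|pG|$, and convexity gives $\sum_u\rho(A_u)\geq\alpha^{C'}q^n$. Theorem~\ref{th:main} and \eqref{eq:saving} now yield
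\begin{equation}\label{eq:density}
\alpha\leq17e^{-\eta n},\qquad\text{where }\eta=\epsilon/C'.
\end{equation}

We turn this into a count by the averaging argument of Varnavides~\cite{var}; compare \cite{FL}. Let $\Gamma$ have exponent dividing $q$, and let $A\subseteq\Gamma$ have density $\alpha>0$. Put $n=\lceil\eta^{-1}\log(68/\alpha)\rceil$, so that the bound in \eqref{eq:density} is at most $\alpha/4$. Choose a homomorphism $\psi:(\Z/q\Z)^n\to\Gamma$ and an element $y\in\Gamma$ uniformly and independently. The set $\{x: y+\psi(x)\in A\}$ has expected density $\alpha$. With probability at least $\alpha/2$ it therefore has density at least $\alpha/2$, and so contains a primitive configuration. For a fixed primitive configuration, some coordinate of $d$ is a unit, so $(y+\psi(x),\psi(d))$ is uniform in $\Gamma^2$. A union bound gives $\alpha/2\leq q^{2n}\Lambda(A)$. Hence $\Lambda(A)\geq\kappa\alpha^C$, where $C=1+2\eta^{-1}\log q$ and $\kappa>0$ depends only on $q$. Applying this to $A^k\subseteq\Gamma^k$, taking $k$th roots and letting $k\to\infty$ removes the factor $\kappa$.

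It remains to pass from coprime moduli $m_1,m_2$, with constants $C_1,C_2$, to their product. Write $\Gamma=\Gamma_1\times\Gamma_2$ accordingly. For $x,d\in\Gamma_1$, let $B_{x,d}$ be the set of $y\in\Gamma_2$ such that $(x+c_id,y)\in A$ for all $i$. The average density of $B_{x,d}$ equals the average over $y$ of $\Lambda(\{x:(x,y)\in A\})$, which is at least $\alpha^{C_1}$ by convexity. If all the points $y+c_id'$ lie in $B_{x,d}$, then all the points $(x,y)+c_i(d,d')$ lie in $A$. So $\Lambda(A)$ is at least the average of $\Lambda(B_{x,d})$, which by convexity is at least $\alpha^{C_1C_2}$.
\end{proof}

\begin{cor}\label{co:moduli}
If $m$ is divisible by $4$, $6$ or $9$, then $r_4((\Z/m\Z)^n)$ is exponentially small. For any other $m\geq4$, it is exponentially small if and only if $r_4(\F_p^n)$ is exponentially small for some prime $p\geq5$ dividing $m$.
\end{cor}

\begin{proof}
Write $\delta(\Gamma)=r_4(\Gamma)/|\Gamma|$. If $\Gamma'$ is a subgroup of $\Gamma$, then $\delta(\Gamma)\leq\delta(\Gamma')$, by averaging over cosets. This proves the ``if'' part of the second assertion and reduces the first to $m\in\{4,6,9\}$. For these $m$, the proportion of $d\in(\Z/m\Z)^n$ of order less than $m$ is at most $2^{1-n}$, and every other $d$ gives four distinct terms. By Theorem~\ref{th:count}, a progression-free set of density $\alpha$ satisfies $\alpha^C\leq2^{1-n}$.

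Any other $m$ has the form $m_0m_1$, with $m_0\leq3$ and $m_1$ prime to $6$. If $\Gamma/\Gamma'$ has order prime to $6$, then $\delta(\Gamma)\geq\delta(\Gamma')\delta(\Gamma/\Gamma')$. To see this, take a progression-free set of cosets and place in each of them a translate of a progression-free subset of $\Gamma'$; a four-term progression lies either in one coset or in four distinct ones. Since $\delta((\Z/m_0\Z)^n)=1$, repeated use of this inequality gives
\[
\delta((\Z/m\Z)^n)\geq\prod_{p^e\|m_1}\delta(\F_p^n)^e.
\]
The same inequality shows that $\delta(\F_p^n)$ is supermultiplicative in $n$, so $\delta(\F_p^n)^{1/n}$ converges. If the left side decays exponentially, one of these limits is less than $1$.
\end{proof}

Modulo $9$ we can compute $\rho(A_u)$ exactly, which gives an explicit base.

\begin{cor}
A subset $A$ of $(\Z/9\Z)^n$ with no four-term arithmetic progression satisfies
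\[
|A|\leq16\cdot8.9969^n+8.82^n=o(8.997^n).
\]
\end{cor}

\begin{proof}
Take $q=9$ and $(c_1,c_2,c_3,c_4)=(0,3,1,2)$. The primitive configurations are the progressions with four distinct terms, reordered. A translation identifies each coset of $3G$ with $\F_3^n$, and the configurations in the coset become the quadruples $(x,x,y,z)$ with $x+y+z=0$. We will show that $\rho(B)=|B|$ for every subset $B$ of such a coset.

For $S\subseteq\F_3^n$, take indeterminates $\xi_x$ for $x\in S$, and put $\xi_x=0$ for $x\notin S$. We claim that the polynomial
\[
\Delta_S=\det(\xi_{-y-z})_{y,z\in S}
\]
is nonzero over $K$. The argument is of the kind used by Arsovski~\cite{arsovski}. We have $\Delta_\emptyset=1$. Otherwise choose $x\in S$ and let $S'=\{y\in S:-x-y\in S\}$, a set which contains $x$. The variable $\xi_x$ occurs once in each row and once in each column indexed by $S'$, and in no other row or column. So the coefficient of $\xi_x^{|S'|}$ in $\Delta_S$ is, up to sign, the principal minor on $S\setminus S'$. That minor specializes to $\Delta_{S\setminus S'}$, and the claim follows by induction.

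Suppose now that $T$ vanishes on $U_1\times\cdots\times U_4$, where $U_i\subseteq K^B$. We have
\[
T(f_1,f_2,f_3,f_4)=\sum_{x\in B}f_1(x)f_2(x)P_x(f_3,f_4),\qquad P_x(f_3,f_4)=\sum_{y+z=-x}f_3(y)f_4(z).
\]
Let $S$ be the set of $x\in B$ for which $P_x$ vanishes on $U_3\times U_4$. As $K$ is infinite, the claim gives a combination $\sum_{x\in S}\xi_xP_x$ of rank at least $|S|$, and so $\codim U_3+\codim U_4\geq|S|$. Again because $K$ is infinite, we can choose $(f_3,f_4)\in U_3\times U_4$ with $P_x(f_3,f_4)\neq0$ for all $x\in B\setminus S$. Then $T(\,\cdot\,,\,\cdot\,,f_3,f_4)$ is a diagonal form of rank $|B\setminus S|$ vanishing on $U_1\times U_2$, so $\codim U_1+\codim U_2\geq|B\setminus S|$. This proves that $\rho(B)=|B|$.

Theorem~\ref{th:main} therefore gives $|A|\leq16N_{(4-\tau)n}+3^nR_{\tau n}$. We use a sharper form of \eqref{eq:N}. If $X$ is uniform on $\{0,\ldots,8\}$ and $\theta>0$, Euler's product for $\sinh$ gives
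\[
\mathbb{E}\,e^{\theta(4-X)}=\frac{\sinh(9\theta/2)}{9\sinh(\theta/2)}
=\prod_{k\geq1}\frac{1+81\theta^2/(2\pi k)^2}{1+\theta^2/(2\pi k)^2}\leq e^{10\theta^2/3}.
\]
Markov's inequality with $\theta=3\tau/20$ yields $N_{(4-\tau)n}\leq9^ne^{-3\tau^2n/40}$. Take $\tau=0.068$. Then $9e^{-3\tau^2/40}<8.9969$. Also $H(0.136)+H(0.272)<1.078$ and $3e^{1.078}<8.82$, so \eqref{eq:Rbound} gives $3^nR_{\tau n}\leq8.82^n$.
\end{proof}

\end{document}
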